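\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{On square roots with non-periodic $N$-continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime power $N$, we exhibit infinitely many integers whose square
root has a non-periodic $N$-continued fraction. For these $N$, this proves a
conjecture of Anselm and Weintraub in a strong form. We also settle their
numerical example $\sqrt{124}$, and we give square roots of integers whose
continued logarithm is not periodic.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Lagrange, the regular continued fraction of a real quadratic
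irrational is eventually periodic. For the square root of an integer, this is
the reason why the algorithm solves Pell's equation. It is natural to ask
whether periodicity survives when the algorithm is modified. For two of the
simplest modifications, numerical experiments suggest that it does not.

The first one replaces the numerators $1$ by an integer $N\ge2$. Starting from
an irrational number $x_0>0$, set
\begin{equation}\label{ncf}
a_n=\lfloor x_n\rfloor,\qquad x_{n+1}=\frac{N}{x_n-a_n}\qquad(n\ge0),
\end{equation}
so that
$$
x_0=a_0+\cfrac{N}{a_1+\cfrac{N}{a_2+\cdots}}.
$$
We call $(a_n)_{n\ge0}$ the \emph{$N$-continued fraction} of $x_0$. It is the
`best $\mathrm{cf}_N$ expansion' of Anselm and Weintraub \cite{AW}, also known
as the greedy $N$-expansion. The second one is Gosper's \emph{continued
logarithm} \cite{Go}. For an irrational number $x_0>1$, this is the sequence
$(k_n)_{n\ge0}$ given by
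\begin{equation}\label{clog}
k_n=\lfloor\log_2x_n\rfloor,\qquad
x_{n+1}=\frac{2^{k_n}}{x_n-2^{k_n}}\qquad(n\ge0).
\end{equation}

Lagrange's argument breaks down for both algorithms, because the discriminant
of $x_n$ is no longer constant. But the discriminant is not monotonic either.
It goes up or down according to congruences satisfied by the digits, which one
cannot predict. As in problems of $3x+1$ type, a long excursion to large values
does not rule out a later return.

We show here that, for suitable square roots, such a return is impossible. When
$N$ is a power of a prime $p$, an orbit of (\ref{ncf}) defines a walk on the
$(p+1)$-regular tree. The edges through which this walk can reach a given
vertex can be read off from a single \emph{regular} continued fraction, hence
from a finite amount of data. Some edges turn out to be passable in one
direction only, and an orbit that crosses such an edge is trapped among large
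discriminants. The same applies to (\ref{clog}).

After a review of previous work in Section \ref{earlier}, we state our theorems
in Section \ref{main}. The tree is described in Section \ref{tree}. Section
\ref{aux} contains the lemmas on continued fractions and the definition of the
walks, and the proofs are completed in Section \ref{proofs}.

\section{Earlier results}\label{earlier}

In all that follows, $E$ is a positive integer that is not a square, and a
sequence is called \emph{non-periodic} if it is not eventually periodic.

Continued fractions with a constant numerator were considered by Burger,
Gell-Redman, Kravitz, Walton and Yates \cite{Bu}. They showed that every
quadratic irrational has an expansion of period length one for infinitely many
numerators. For a fixed $N\ge2$, an expansion with positive digits is far from
unique, unless the digits are chosen as in (\ref{ncf}). Without that rule,
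both behaviours occur \cite{AW}.

\begin{theo}[Anselm and Weintraub]
Let $N\ge2$. Every positive quadratic irrational has both eventually periodic
and non-periodic continued fraction expansions with constant numerator $N$.
\end{theo}

The real question thus concerns the algorithm (\ref{ncf}), whose ergodic theory
is developed in \cite{DKW}.

\begin{conj}[Anselm and Weintraub]\label{conjAW}
Let $N\ge2$. There are quadratic irrationals whose $N$-continued fraction is
non-periodic.
\end{conj}

The evidence for this conjecture comes from square roots of integers, to which
much of \cite{AW} is devoted. Anselm and Weintraub found many families of pairs
$(E,N)$ for which $\sqrt E$ has a periodic expansion. They also found pairs,
such as $(124,2)$, for which thousands of digits reveal no period.
Dougherty-Bliss, Fox and Zeilberger \cite{DFZ} computed $100000$ digits for the
pair $(3,7)$, with the same outcome. For continued logarithms, Borwein, Calkin,
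Lindstrom and Mattingly \cite{BCLM} studied experimentally the digits of
quadratic irrationals whose expansions appear to be non-periodic; see also
\cite{BHL}.

Non-periodicity has been proved for some related expansions. Greene and Schmieg
\cite{GS} showed that $\sqrt E$ need not have a periodic expansion when the
numerator is not an integer. The work closest to ours is that of Kraaikamp and
Langeveld \cite{KL} on $(N,\alpha)$-expansions, which use a finite set of
digits. They obtained quadratic irrationals with non-periodic expansions when
all the allowed digits are coprime to $N$. Like them, we keep track of the
discriminants along the orbit. Their coprimality assumption, however, is not
available for (\ref{ncf}), where every integer at least equal to $N$ is a
possible digit.

\section{Main results}\label{main}

Our first theorem gives explicit examples for every prime power.

\begin{theo}\label{families}
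Let $N=p^k$, where $p$ is a prime and $k\ge1$. The $N$-continued fraction of
$\sqrt E$ is non-periodic in each of the following cases.
\begin{enumerate}
\item[(i)] The prime $p$ is odd and $E=m(p^2m-2)$, where $m$ is a positive
integer such that $p\nmid 2m+1$ and $2(pm-1)\ge N$.
\item[(ii)] We have $p=2$ and $E=(260j+19)^2+376j+28$, where $j$ is a
non-negative integer such that $2(260j+19)\ge N$.
\end{enumerate}
\end{theo}

For instance, one may take $\sqrt{389}$ for $N=2,4,8,16,32$, or $\sqrt{32}$ for
$N=3,9$, or $\sqrt{p^2-2}$ for a prime $N=p\ge5$.

\begin{coro}
Conjecture \ref{conjAW} holds for every prime power $N$, even if one restricts
it to square roots of integers.
\end{coro}

When $N$ is odd, such square roots are found in every field.

\begin{theo}\label{fields}
Let $N>1$ be a power of an odd prime and let $K$ be a real quadratic field.
There are infinitely many integers $E$ such that $\Q(\sqrt E)=K$ and the
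$N$-continued fraction of $\sqrt E$ is non-periodic.
\end{theo}

Theorems \ref{families} (i) and \ref{fields} follow from a criterion that
involves only the regular continued fraction. For given $E$ and $p$, checking
it is a finite task.

\begin{theo}\label{criterion}
Let $N>1$ be a power of a prime $p$, and set $d=\lfloor\sqrt E\rfloor$. Write
$\sqrt E=[d;c_1,c_2,\ldots]$, and let $r_i$ be the numerator of
$[0;c_1,\ldots,c_i]$, with $r_0=0$. Assume that $N\le2d$, that
$p\nmid E-d^2$, and that
\begin{equation}\label{hyp}
c_{i+2}<p\quad\text{for every $i\ge0$ such that $p\mid r_i$}.
\end{equation}
Then the $N$-continued fraction of $\sqrt E$ is non-periodic.
\end{theo}

For $\sqrt{124}$, the relevant edge can be crossed in both directions.
Nevertheless, only one number crosses it backwards, and we can trace where this
number comes from.

\begin{theo}\label{th124}
The $2$-continued fraction of $\sqrt{124}$ is non-periodic.
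\end{theo}

Our last result deals with Gosper's algorithm. Its first instances are
$\sqrt{14}$ and $\sqrt{15}$.

\begin{theo}\label{logs}
For every integer $k\ge2$, the continued logarithms of $\sqrt{4^k-1}$ and of
$\sqrt{4^k-2}$ are non-periodic.
\end{theo}

We prove nothing when $N$ has two distinct prime factors. The tree is then
replaced by a product of trees, which cannot be cut into two infinite pieces by
removing finitely many edges. Nor do we decide the case of $\sqrt3$ for $N=7$.

\section{Discriminants on the tree of lattices}\label{tree}

This section does not involve continued fractions. Fix a prime $p$ and a real
quadratic field $K\subset\mathbb R$. For $x\in K\setminus\Q$, we denote by $x'$
its conjugate, and by $\disc(x)$ the discriminant of its minimal polynomial
over $\Z$. A \emph{lattice} is a subgroup $\Lambda=\Z e+\Z g$ of $K$ of rank
two. Its discriminant $\disc(\Lambda)=\disc(e/g)$ does not depend on the basis,
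and is unchanged when $\Lambda$ is multiplied by an element of $K^*$.

Consider all the lattices that span a given $\Z[1/p]$-module, and identify
$\Lambda$ with $p^j\Lambda$ for $j\in\Z$. Join two classes by an edge if they
have representatives one of which has index $p$ in the other. The resulting
graph is a tree \cite[Ch.~II, \S1.1]{Se}. We use the same notation for a
lattice and for its class. The neighbours of $\Lambda$ are the lattices
$$
\Lambda(g)=\Z g+p\Lambda,\qquad g\in\Lambda\setminus p\Lambda.
$$
A vertex at distance $j\ge1$ from $\Lambda$ has a representative
$M\subset\Lambda$ such that $\Lambda/M$ is cyclic of order $p^j$, and the path
from $\Lambda$ to $M$ starts with $M+p\Lambda$. The vertices for which
$M+p\Lambda=\Lambda(g)$ form the \emph{branch} of $\Lambda$ in the direction
$g$.

The next statement is a classical fact on the conductors of quadratic orders.
It underlies the structure of isogeny graphs described by Kohel \cite{Ko}.

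\begin{prop}\label{branch}
Let $y\in K$ have minimal polynomial $AX^2+BX+C$ over $\Z$, with $p\nmid C$,
and set $\Lambda=\Z+\Z y$. If $M$ lies in the branch of $\Lambda$ in the
direction $y$, at distance $j$ from $\Lambda$, then
$\disc(M)=p^{2j}\disc(\Lambda)$.
\end{prop}

\begin{proof}
We have $p^j\Lambda\subset M$, $[\Lambda:M]=p^j$ and $M+p\Lambda=p\Z+\Z y$.
Hence $M=p^j\Z+\Z(y+u)$ for some integer $u$ divisible by $p$. The number
$(y+u)/p^j$ is a root of
$$
Ap^{2j}X^2+(B-2Au)p^jX+(Au^2-Bu+C).
$$
The last coefficient is prime to $p$, and any other prime dividing the three
coefficients would divide $A$, $B$ and $C$. This polynomial is therefore
primitive. Its discriminant is $p^{2j}(B^2-4AC)$.
\end{proof}

A \emph{walk} is an infinite sequence of vertices in which consecutive terms
are equal or adjacent. We call it \emph{cyclic} if the sequence of the
discriminants of its terms is purely periodic.

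\begin{coro}\label{return}
Let $y$ and $\Lambda$ be as in Proposition \ref{branch}. A cyclic walk that
steps from $\Lambda$ to $\Lambda(y)$ later steps from $\Lambda(y)$ to
$\Lambda$. Until it does so, it only meets discriminants larger than
$\disc(\Lambda)$.
\end{coro}

\begin{proof}
The walk meets the discriminant $\disc(\Lambda)$ infinitely often. By
Proposition \ref{branch}, it must leave the branch in the direction $y$. Since
the graph is a tree, the only way out is the edge from $\Lambda(y)$ to
$\Lambda$.
\end{proof}

By homogeneity, the corollary also applies to the edge from $f\Lambda$ to
$f\Lambda(y)$, for any $f\in K^*$.

\section{Auxiliary results}\label{aux}

We begin with regular continued fractions, for which we refer to \cite{Pe}. A
quadratic irrational $\omega$ is \emph{reduced} if $\omega>1$ and
$-1<\omega'<0$. By Galois' theorem, this holds if, and only if, the expansion
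$\omega=[c_0;c_1,c_2,\ldots]$ is purely periodic. In this case we use the
following notation. The sequence $(c_i)$ is extended to $i\in\Z$ by
periodicity, and
$$
\omega_i=[c_i;c_{i+1},\ldots],\qquad y=\omega-c_0,\qquad \Lambda=\Z+\Z y.
$$
The integers $r_i$ and $s_i$, for $i\in\Z$, are the solutions of
$u_i=c_iu_{i-1}+u_{i-2}$ with $(r_{-1},r_0)=(1,0)$ and $(s_{-1},s_0)=(0,1)$.
Thus $r_i/s_i=[0;c_1,\ldots,c_i]$ for $i\ge1$. Since the recurrence is
invertible modulo $p$, the sequence $(c_i,r_i\bmod p)_{i\in\Z}$ is periodic.
Finally, we define positive numbers $\mu_i$, for $i\in\Z$, by $\mu_0=1$ and
$\mu_{i-1}=\omega_i\mu_i$. Then
$$
\mu_1=y,\qquad \mu_{i-1}=c_i\mu_i+\mu_{i+1},\qquad
\mu_{i+1}=(-1)^i(s_iy-r_i).
$$
Every pair $(\mu_{i-1},\mu_i)$ is a basis of $\Lambda$, and
\begin{equation}\label{dir}
\Lambda(\mu_{i+1})=\Lambda(y)\quad\Longleftrightarrow\quad p\mid r_i.
\end{equation}

The first two lemmas are classical, and we include their short proofs.

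\begin{lem}\label{bases}
If $(e,g)$ is a basis of $\Lambda$ such that $g>0$ and $e/g$ is reduced, then
$(e,g)=(\mu_{i-1},\mu_i)$ for some $i\in\Z$.
\end{lem}

\begin{proof}
Let $h=ue+vg$ be a non-zero element of $\Lambda$. If $uv>0$ or $v=0$, then
$|h|\ge e$. Otherwise $|h'|\ge|g'|$, because $e'g'<0$. So no non-zero
$h\in\Lambda$ satisfies both $|h|<e$ and $|h'|<|g'|$. This also applies to each
basis $(\mu_{i-1},\mu_i)$.

Choose $i$ with $\mu_i\le g<\mu_{i-1}$. From $g<\mu_{i-1}$ we get
$|g'|\ge|\mu_i'|$, and from $\mu_i<e$ we get $|\mu_i'|\ge|g'|$. Hence
$g=\mu_i$. Now $|e'|<|\mu_i'|$ gives $e\ge\mu_{i-1}$, and $|\mu_{i-1}'|<|g'|$
gives $\mu_{i-1}\ge e$.
\end{proof}

\begin{lem}\label{pal}
If $\omega=[\overline{c_0;c_1,\ldots,c_{\ell-1}}]$ and
$(c_1,\ldots,c_{\ell-1})$ is a palindrome, then
$y^2+c_0y=r_\ell/s_{\ell-1}$.
\end{lem}

\begin{proof}
We have $y(s_{\ell-1}\omega+s_{\ell-2})=r_{\ell-1}\omega+r_{\ell-2}$. The
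mirror formula $s_{\ell-2}/s_{\ell-1}=[0;c_{\ell-1},\ldots,c_1]$ shows that
$s_{\ell-2}=r_{\ell-1}$. Since $\omega=c_0+y$, it follows that
$s_{\ell-1}y\omega=c_0r_{\ell-1}+r_{\ell-2}=r_\ell$.
\end{proof}

We now attach a walk to the algorithm (\ref{ncf}). Let $N=p^k$. As in
\cite{AW}, call $x$ \emph{$N$-reduced} if it is reduced and $x>N$. Given an
$N$-reduced number $x_0$, set
$$
y_n=x_n-a_n,\qquad f_0=1,\qquad f_{n+1}=f_ny_n,
$$
and
$$
L_{n,j}=\Z p^jf_n+\Z f_{n+1}\qquad(n\ge0,\ 0\le j\le k).
$$
Then $L_{n,0}=f_n(\Z+\Z x_n)$ and $L_{n,k}=L_{n+1,0}$, while $L_{n,j}$ has
index $p$ in $L_{n,j-1}$. The \emph{$N$-walk} of $x_0$ is the sequence
$$
L_{0,0},\ L_{0,1},\ \ldots,\ L_{0,k}=L_{1,0},\ L_{1,1},\ \ldots
$$

\begin{lem}\label{walkN}
Let $x_0$ be $N$-reduced.
\begin{enumerate}
\item[(a)] The map $T(x)=N/(x-\lfloor x\rfloor)$ is an injection of the set of
$N$-reduced numbers into itself.
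\item[(b)] If the $N$-continued fraction of $x_0$ is eventually periodic, then
the $N$-walk of $x_0$ is cyclic.
\item[(c)] Let $\omega$ be any reduced number, with the notation introduced
above. If the $N$-walk of $x_0$ steps from $\Lambda(y)$ to $\Lambda$, then
there is an index $i\ge0$ such that $p\mid r_i$ and $c_{i+2}\ge p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x$ be $N$-reduced and $a=\lfloor x\rfloor\ge N$. Then $T(x)>N$, and
$-N/T(x)'=a-x'$ lies in $(a,a+1)$. So $T(x)$ is $N$-reduced, and it determines
$a$, hence $x$.

(b) The maps $z\mapsto a+N/z$ contract distances on $(N,\infty)$ by a factor at
least $N$. A number is thus determined by its digits, and $(x_n)$ is eventually
periodic. By (a), it is purely periodic. It remains to note that
$\disc(L_{n,j})=\disc(p^j/y_n)$.

(c) Suppose that the step goes from $L_{n,j-1}$ to $L_{n,j}=p^s\Lambda$, where
$1\le j\le k$ and $s\in\Z$. The numbers $e=p^{j-s}f_n$ and $g=p^{-s}f_{n+1}$
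form a basis of $\Lambda$. Since $0<y_n<1$ and $y_n'<-N$, the ratio
$e/g=p^j/y_n$ is reduced and larger than $p$. By Lemma \ref{bases}, we have
$(e,g)=(\mu_{i+1},\mu_{i+2})$ for some $i\in\Z$, and $c_{i+2}\ge p$. The vertex
$L_{n,j-1}$ is the class of $\Z e+\Z pg=\Lambda(\mu_{i+1})$, so (\ref{dir})
gives $p\mid r_i$. By periodicity, we may take $i\ge0$.
\end{proof}

For continued logarithms we take $p=2$, and we split (\ref{clog}) into
elementary moves. For an irrational number $z>1$, set
$$
S(z)=z/2\quad\text{if }z>2,\qquad S(z)=1/(z-1)\quad\text{if }z<2.
$$
In (\ref{clog}), we then have $x_{n+1}=S^{k_n+1}(x_n)$. We lift $S$ to pairs
$(e,g)$ of positive elements of $K$ with $e/g=z$, by sending $(e,g)$ to
$(e,2g)$ if $z>2$, and to $(g,e-g)$ if $z<2$. The lattices spanned by the
successive pairs form the \emph{$S$-walk} of $(e,g)$.

\begin{lem}\label{walkS}
Let $e,g$ be positive elements of $K$ such that $e/g$ is reduced.
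\begin{enumerate}
\item[(a)] If the continued logarithm of $e/g$ is eventually periodic, then the
$S$-walk of $(e,g)$ is cyclic.
\item[(b)] Let $\omega$ be any reduced number. If the $S$-walk of $(e,g)$ steps
from $\Lambda(y)$ to $\Lambda$, then there is an index $i\ge0$ such that $r_i$
is even and $c_i\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be reduced. Then $S(z)'$ lies in $(-1/2,0)$ if $z>2$, and in
$(-1,-1/2)$ if $z<2$. Hence $S$ is an injection of the set of reduced numbers
into itself.

(a) In the coordinate $\log z$, the maps $z\mapsto2^k(1+1/z)$ contract
distances on $(1,\infty)$ by a factor at least $2$. A number is thus determined
by its continued logarithm, and the orbit of $e/g$ under $S$ is finite. By
injectivity, this orbit is purely periodic.

(b) Only a halving move changes the lattice. After scaling by a power of $2$,
the pair produced by this move is a basis of $\Lambda$ with reduced ratio. By
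Lemma \ref{bases}, it equals $(\mu_i,\mu_{i+1})$ for some $i\in\Z$. The
previous vertex is the class of $2\Z\mu_i+\Z\mu_{i+1}=\Lambda(\mu_{i+1})$, so
$r_i$ is even by (\ref{dir}). Moreover $\omega_{i+1}'$ lies in $(-1/2,0)$.
Therefore $c_i-\omega_i'=-1/\omega_{i+1}'>2$, and $c_i\ge2$. Again, we may take
$i\ge0$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Adding an integer to $x_0$ changes only the first digit in (\ref{ncf}). We may
therefore replace $\sqrt E$ by $x_0=d+\sqrt E$, where
$d=\lfloor\sqrt E\rfloor$. This number is $N$-reduced when $N\le2d$.

\begin{proof}[Proof of Theorem \ref{criterion}]
Take $\omega=x_0$, so that $y=\sqrt E-d$. The minimal polynomial of $y$ is
$X^2+2dX-(E-d^2)$, whose constant term is prime to $p$. The $N$-walk of $x_0$
starts with $L_{0,0}=\Lambda$ and $L_{0,1}=\Lambda(y)$. By (\ref{hyp}) and
Lemma \ref{walkN} (c), it never steps from $\Lambda(y)$ to $\Lambda$. Corollary
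\ref{return} shows that it is not cyclic, and we conclude by Lemma
\ref{walkN} (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
(i) Set $d=pm-1$ and $\omega=[\overline{2d;1,p-2,1}]$. We have $s_3=p$ and
$$
(r_0,r_1,r_2,r_3,r_4)=\bigl(0,\ 1,\ p-2,\ p-1,\ p(2pm-2m-1)\bigr).
$$
Lemma \ref{pal} gives $y^2+2dy=2pm-2m-1=E-d^2$. Hence
$$
\sqrt E=[d;\overline{1,p-2,1,2d}],
$$
and $p\nmid E-d^2$ by our assumption on $m$. Since
$(r_3,r_4)\equiv-(r_{-1},r_0)$ modulo $p$, we have $r_{i+4}\equiv-r_i$ for all
$i$. As $p$ is odd, it divides $r_i$ exactly when $4\mid i$, and then
$c_{i+2}=p-2$. So Theorem \ref{criterion} applies.

(ii) Here we use the second vertex of the walk instead of the first. Set
$d=260j+19$ and $\nu=94j+7$. Then $E=d^2+4\nu$ and $47d+17=130\nu$. Since
$4\nu\le2d$, we have $d=\lfloor\sqrt E\rfloor$. Let
$$
\omega=[\overline{d;2,1,3,3,1,2}].
$$
We find $s_6=130$ and
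$$
(r_0,r_1,\ldots,r_7)=(0,\ 1,\ 1,\ 4,\ 13,\ 17,\ 47,\ 130\nu).
$$
By Lemma \ref{pal}, the minimal polynomial of $y$ is $X^2+dX-\nu$. Its constant
term is odd, and $2y=\sqrt E-d$. The sequence $(r_i\bmod2)$ has period $7$, and
$r_i$ is even exactly when $i\equiv0$ or $3$ modulo $7$. In both cases
$c_{i+2}=1$. By Lemma \ref{walkN} (c), the $N$-walk of $x_0=d+\sqrt E$ never
steps from $\Lambda(y)$ to $\Lambda$. In view of Corollary \ref{return} and
Lemma \ref{walkN} (b), it is enough to show that it does step from $\Lambda$ to
$\Lambda(y)$.

We have $f_1=2y$, hence $L_{0,1}=2\Lambda$. If $k\ge2$, the next lattice is
$L_{0,2}=2\Lambda(y)$, and we are done. If $k=1$, then $3<\omega_3<4$ yields
$$
x_1=\omega_1,\qquad x_2=2\omega_2=2+2/\omega_3,\qquad x_3=\omega_3.
$$
Thus $f_2=2\mu_2$, $f_3=4\mu_3$ and $f_4=4\mu_4$, so that $L_{3,0}=4\Lambda$
and $L_{3,1}=4\Lambda(\mu_4)$. Since $r_3$ is even, (\ref{dir}) gives
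$\Lambda(\mu_4)=\Lambda(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Let $p$ be the prime dividing $N$. Write $K=\Q(\sqrt D)$ with $D$ squarefree,
let $\mathcal O$ be its ring of integers, and let $\eta>1$ be the least unit of
$\mathcal O$ of norm $1$. Recall that $\eta^3\in\Z[\sqrt D]$. Between elements
of $\Z[\sqrt D]$, a congruence modulo an odd integer has the same meaning in
$\mathcal O$ and in $\Z[\sqrt D]$. We distinguish two cases.

Assume first that $\eta^n\equiv-1\pmod p$ for some $n\ge1$. Let $A+B\sqrt D$ be
a large odd power of $\eta^{3pn}$. It is congruent to $-1$ modulo $p^2$, and
$A^2-1=DB^2$ shows that $p^4\mid A+1$. So $m=(A+1)/p^2$ is divisible by $p$,
and Theorem \ref{families} (i) applies to
$$
E=m(p^2m-2)=D(B/p)^2.
$$

Assume now that no power of $\eta$ is congruent to $-1$ modulo $p$. An element
of norm $1$ of $\mathcal O/p\mathcal O$ whose square is $1$ equals its
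conjugate, hence is $\pm1$. It follows that the order $n$ of $\eta$ modulo $p$
is odd.

Set $\tau=\eta+\eta'$, so that $(1+\eta)^2=(\tau+2)\eta$ and
$(1+\eta)(1+\eta')=\tau+2$. The integer $\tau+2$ is not a square, since
otherwise $\sqrt\eta$ would be a unit of $\mathcal O$ of norm $1$. Nor is
$\tau^2-4$ a square. The conductors of the two corresponding quadratic
characters are not divisible by $p^2$. By Dirichlet's theorem, there is an odd
prime $q\ne p$ such that
$$
\Bigl(\frac{\tau+2}{q}\Bigr)=\Bigl(\frac{\tau^2-4}{q}\Bigr)=-1,\qquad
q^{p-1}\not\equiv1\pmod{p^2}.
$$
This prime is inert in $K$. In the field $\mathcal O/q\mathcal O$ we have
$(1+\eta)^{q+1}=\tau+2$, whence
$$
\eta^{(q+1)/2}\equiv(\tau+2)^{(1-q)/2}\equiv-1\pmod q.
$$
Set $t=q^{p-1}$, and let $A+B\sqrt D$ be a large odd power of
$\eta^{3pnt(q+1)/2}$. It is congruent to $1$ modulo $p^2$ and to $-1$ modulo
$t$. Since $t\equiv1\pmod p$, we can write $A=ptd+2t-1$ with a large integer
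$d$. Furthermore,
$$
E=\frac{A^2-1}{(pt)^2}=D\Bigl(\frac B{pt}\Bigr)^2
$$
is an integer divisible by $p$.

Let $b=(t-1)/p-1$, which is a positive integer because $t$ is odd, and consider
$$
\omega=\Bigl[\,\overline{2d;\tfrac{p-1}2,1,1,b,1,1,\tfrac{p-1}2}\,\Bigr].
$$
The recurrences give
$$
r_2=1,\qquad r_6=4(t-1)/p,\qquad r_7=2t-1,\qquad s_7=pt.
$$
Thus $A=ds_7+r_7$ and $r_7^2-1=r_6s_7$, so that
\begin{equation}\label{r8}
r_8=2dr_7+r_6=pt\,(E-d^2).
\end{equation}
Lemma \ref{pal} then yields $\sqrt E=d+y$.

We check the assumptions of Theorem \ref{criterion}. As $d$ is large, we have
$N\le2d$. Since $t\not\equiv1\pmod{p^2}$, we have $p\nmid r_6$. By (\ref{r8}),
this implies $p\nmid d$, hence $p\nmid E-d^2$. Finally
$(r_7,r_8)\equiv(1,0)$ modulo $p$, so that $(r_i\bmod p)$ has period $8$. The
inequality $c_{i+2}\ge p$ is possible only if $i\equiv2$ or $6$ modulo $8$, and
then $p\nmid r_i$. This proves (\ref{hyp}).

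In both cases, distinct odd powers give distinct integers $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th124}]
Set $\delta=\sqrt{1984}=4\sqrt{124}$. All the integer parts below follow from
$44.5<\delta<44.6$. Starting from $x_0=11+\sqrt{124}$, we get
$$
x_1=\frac{44+\delta}6,\quad x_2=\frac{40+\delta}{32},\quad
x_3=\frac{24+\delta}{22},\quad x_4=\frac{42+\delta}5.
$$
The minimal polynomial of $y_3=x_3-3$ is $11X^2+42X-5$. It has discriminant
$1984$ and an odd constant term.

Assume that the expansion is eventually periodic. We apply Lemma
\ref{walkN} (b) and Corollary \ref{return} to the step from $L_{3,0}$ to
$L_{4,0}$. This gives an index $n\ge4$ such that $L_{n,0}$ and $L_{4,0}$ are
the same vertex, and
\begin{equation}\label{first}
\disc(x_{n+1})=1984,\qquad \disc(x_j)>1984\quad(4\le j\le n).
\end{equation}

We first determine $x_n$. By Lemma \ref{bases}, it is one of the regular
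complete quotients $\omega_i=(P_i+\delta)/Q_i$ of $\omega=x_4$. These have
period $12$:
$$
\begin{array}{c|cccccccccccc}
i&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
P_i&42&43&38&42&35&34&38&7&36&44&43&2\\
Q_i&5&27&20&11&69&12&45&43&16&3&45&44\\
c_i&17&3&4&7&1&6&1&1&5&29&1&1
\end{array}
$$
Write $x_n=\omega_i$. Then $c_i\ge2$, and $x_{n+1}=2\omega_{i+1}$ is a root of
$$
Q_{i+1}X^2-4P_{i+1}X-4Q_i.
$$
If $Q_{i+1}$ is odd, this polynomial is primitive and has discriminant
$16\cdot1984$, contrary to (\ref{first}). The only index with $c_i\ge2$ and
$Q_{i+1}$ even is $i=1$. Hence $x_n=(43+\delta)/27$.

Now consider the $2$-reduced number $w=(38+\delta)/10$. It is a root of
$5X^2-38X-27$, so $\disc(w)=1984$. Its iterates $T(w),\ldots,T^9(w)$ are
\begin{gather*}
\frac{42+\delta}{11},\quad\frac{70+2\delta}{69},\quad\frac{34+\delta}{12},
\quad\frac{76+2\delta}{45},\quad\frac{118+4\delta}{99},\\
\frac{20+\delta}{32},\quad\frac{176+4\delta}{3},\quad\frac{89+2\delta}{5},
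\quad\frac{43+\delta}{27},
\end{gather*}
with integer parts $7,2,6,3,2,2,118,35,3$. The last one is $x_n$, and none of
them is $x_4$, whose integer part is $17$. Since $T$ is injective on
$2$-reduced numbers, we can go back nine steps from $x_n$. We find that
$n-9\ge4$ and $x_{n-9}=w$. This contradicts (\ref{first}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{logs}]
Both numbers have the form $x_0=2^{k-1}\sqrt{4-1/h}$, where $h$ is the even
integer $4^{k-1}$ or $4^{k-1}/2$. Let
$$
\omega=[\overline{1;2,2h-1,2}].
$$
Then $s_3=8h$ and
$$
(r_0,r_1,r_2,r_3,r_4)=(0,\ 1,\ 2h-1,\ 4h-1,\ 6h-2).
$$
By Lemma \ref{pal}, the minimal polynomial of $y$ is $4hX^2+4hX-(3h-1)$. Its
constant term is odd, and $1+2y=\sqrt{4-1/h}$. So in (\ref{clog}) we have
$k_0=k-1$ and $x_1=1/(2y)=\omega_1/2$. This number is reduced, because
$2<\omega_1<3$.

Consider the $S$-walk of the pair $(\mu_0,2\mu_1)$, whose ratio is $x_1$. As
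$\mu_0-2\mu_1=\mu_2$ and $\omega_2>3$, the first pairs are
$$
(\mu_0,2\mu_1),\quad(2\mu_1,\mu_2),\quad(2\mu_1,2\mu_2),\quad(2\mu_1,4\mu_2).
$$
The last two span $2\Lambda$ and $2\Lambda(y)$, so the walk steps from
$\Lambda$ to $\Lambda(y)$. On the other hand, $(r_i\bmod2)$ has period $4$, and
$r_i$ is even only when $4\mid i$, in which case $c_i=1$. By Lemma
\ref{walkS} (b), the walk never steps back from $\Lambda(y)$ to $\Lambda$.
Corollary \ref{return} shows that it is not cyclic. By Lemma \ref{walkS} (a),
the continued logarithm of $x_1$ is non-periodic, and so is that of $x_0$.
\end{proof}

\end{document}
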